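# The Largest Entanglement Gain for Channels with State Known Causally at the Encoder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider classical memoryless channels whose i.i.d. state is known causally at the encoder. Entanglement shared by the encoder and the decoder can increase the capacity of such channels, and the largest factor reported so far is $12/\pi^2\approx1.22$. We determine the largest possible factor for every input alphabet size $k$. It equals $2(k-1)^2/(k\,m_k^2)$, where $m_k$ is the expected maximum of $k$ independent standard Gaussians. This is exactly $\pi$ for binary inputs and $(1+o(1))k/\ln k$ for large $k$. The converse holds also with feedback. It converts any family of quantum measurements into a Shannon strategy driven by a Gaussian auxiliary random variable. For tightness, we introduce a channel whose input excludes a random subspace. Finally, we show that for very noisy channels the largest factor is exactly half as large.

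**Index Terms:** causal state information, channel capacity, entanglement assistance, Grothendieck inequality, Shannon strategy.

## I. Introduction

Shannon [1] found the capacity of a discrete memoryless channel (DMC) whose independent and identically distributed (i.i.d.) state is revealed causally to the encoder. His solution treats each function from states to inputs as an input letter of a new DMC. Bennett, Shor, Smolin and Thapliyal [2] showed that shared entanglement does not increase the capacity of a DMC. However, the two results cannot be combined, since an entangled encoder may let the state select one of several incompatible measurements. Yao and Jafar [3] recently showed that this does increase the capacity. They constructed very noisy binary-input channels for which the gain approaches a factor of at least $12/\pi^2$. In this paper, we settle how large the gain can be.

Expressions for the entanglement-assisted capacity were given by Dupuis [4] for non-causal state information and by Pereg [5] for causal state information. They involve auxiliary quantum systems with no known dimension bound, so they do not lead to a direct evaluation (see the discussion in [3]). With general non-signaling assistance, the capacity equals that of a channel whose state is also known to the decoder [6]. This gives an upper bound, but its ratio to Shannon's capacity is unbounded even for binary inputs. Large entanglement gains are known for multiple-access channels with state [7]. For a single user, we know of no earlier gain above $12/\pi^2$, and of no upper bound on the gain that depends only on the input alphabet.

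We show that the supremum of the gain over channels with $k$ inputs is an explicit constant $\gamma_k$, with $\gamma_2=\pi$ and $\gamma_3=32\pi/27$. Consequently, Shannon's formula determines the assisted capacity to within a factor that does not depend on the state alphabet, the output alphabet or the amount of entanglement.

Our converse is based on Gaussian rounding. For two outcomes, this technique gives the constant $\pi/2$ in the positive semidefinite Grothendieck inequality [8], [9], and the link between Grothendieck's inequality and quantum correlations is due to Tsirelson [10]. Rounding to $k$ labels by the largest of $k$ Gaussians was analyzed by Frieze and Jerrum [11], and more general Gaussian partitions by Khot and Naor [12]. The largest-Gaussian rule suffices for measurements with equally likely outcomes. Our main step shows that arbitrary outcome probabilities can be handled with no loss in the constant. It uses a race of exponential clocks, a device familiar from [13], [14], followed by a linear correction.

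The channel that establishes tightness is related to the vector-in-subspace problem of Raz [15]. As in the work of Klartag and Regev [16] on that problem, we control averages over random subspaces by spherical harmonics. Here a sharp constant is needed, and we obtain it from the harmonics of degree two.

Section II defines the setting and the two kinds of strategies. Section III states the main results. Section IV constructs the Gaussian strategies, and Section V studies the extremal example. Section VI proves the capacity bounds, and Section VII concludes. Technical lemmas are proved in the appendices.

## II. The Setting and Preliminaries

### A. Notation

Logarithms are natural, and $[1:k]=\{1,\dots,k\}$. The standard Gaussian distribution function is $\Phi$. For positive semidefinite operators, $D(\sigma\|\rho)=\operatorname{tr}\sigma(\ln\sigma-\ln\rho)$. A POVM is a family of positive semidefinite operators that sum to the identity $I$.

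For $k\ge2$ and i.i.d. standard Gaussians $g_1,\dots,g_k$, define

$$
m_k=\mathbb E\max_{x}g_x,\qquad c_k=\frac{\sqrt k\,m_k}{k-1},\qquad \gamma_k=\frac{2}{c_k^2}=\frac{2(k-1)^2}{k\,m_k^2}. \tag{1}
$$

We write $\varphi(t)=(1+t)\ln(1+t)-t$ for $t\ge-1$. This function satisfies

$$
\varphi(t)\le\frac{t^2}{2}\bigl(1+\min\{1,|t|\}\bigr). \tag{2}
$$

For $t\ge0$, this follows from $\varphi''\le1$. For $t\le 0$, it follows from $\varphi(t)=\sum_{j\ge2}|t|^j/(j(j-1))$.

### B. The Setting

A channel consists of finite alphabets $\mathcal X=[1:k]$, $\mathcal S$ and $\mathcal Y$, a state distribution $P_S$, and a memoryless transition law $W(y|x,s)$. The states are i.i.d. and independent of the message $M$, which is uniform on $[1:\lceil e^{NR}\rceil]$.

In an unassisted code of length $N$, the input $X_i$ is a function of $(M,S^i)$, and the decoder observes $Y^N$. The supremum of the rates achievable with vanishing average error probability is denoted by $C$.

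In an entanglement-assisted code [3], the two parties also share a bipartite quantum state of arbitrary finite dimension, independent of the message and the channel states. At time $i$, the encoder applies to its share a quantum instrument selected by $(M,S^i,X^{i-1})$, and transmits the outcome $X_i$. At the end of the block, the decoder measures its share with a POVM selected by $Y^N$. The capacity is denoted by $C_{\rm ea}$. If the instrument may also depend on $Y^{i-1}$, the capacity is denoted by $C_{\text{ea-fb}}$.

### C. Shannon Strategies

For $f:\mathcal S\to\mathcal X$, let $W_f(y)=\sum_sP_S(s)W(y|f(s),s)$. By [1], $C$ is the capacity of the DMC $f\mapsto W_f$. We use two standard consequences. First, for every distribution $Q$ on $\mathcal Y$,

$$
C\le\max_fD(W_f\|Q). \tag{3}
$$

Second, if $U$ is any random variable independent of $S$, and $X$ is drawn from any conditional distribution given $(U,S)$, then

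$$
I(U;Y)\le C. \tag{4}
$$

Indeed, drawing an input for each $s$ given $U$ produces a random function $F$ such that $U-F-Y$ is a Markov chain.

### D. Quantum Strategies

A *quantum strategy* consists of a finite-dimensional state $\omega_{AB}$ and, for each $s$, a POVM $\{\Lambda_{x|s}\}_{x\in\mathcal X}$ on $A$. The encoder performs the measurement selected by $S$ and transmits its outcome. The channel output is then the outcome of the POVM

$$
E_y=\sum_{s,x}P_S(s)W(y|x,s)\Lambda_{x|s}. \tag{5}
$$

The joint state of $Y$ and $B$ is $\sum_y|y\rangle\langle y|\otimes\sigma_y$, where $\sigma_y=\operatorname{tr}_A[(E_y\otimes I)\omega_{AB}]$.

**Lemma 1.** *We have $C_{\rm ea}=C_{\text{ea-fb}}=\sup I(B;Y)$, where the supremum is over quantum strategies.*

Without feedback, this is the formula of [5] for a classical channel. A short proof that includes feedback is given in Appendix A.

## III. Main Results

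The first two theorems characterize the largest gain.

**Theorem 1 (Upper Bound).** *Every channel with $k\ge2$ inputs satisfies*

$$
C_{\rm ea}=C_{\text{ea-fb}}\le\ln(1+\gamma_kC)\le\gamma_kC. \tag{6}
$$

**Theorem 2 (Largest Gain).** *For every $k\ge2$,*

$$
\sup\frac{C_{\rm ea}}{C}=\gamma_k,
$$

*where the supremum is over all channels with $k$ inputs, finite state and output alphabets, and $C>0$.*

Both theorems are proved in Section VI. The logarithm in (6) shows that the supremum is not attained, and that it is approached only as $C\to0$. Some values are listed in Table I. They follow from $m_2=1/\sqrt\pi$, $m_3=3/(2\sqrt\pi)$, $m_4\approx1.0294$, $m_8\approx1.4236$ and $m_k^2\sim2\ln k$.

**Table I.** The largest gain for $k$ inputs.

| $k$ | $2$ | $3$ | $4$ | $8$ | $k\to\infty$ |
|---|---|---|---|---|---|
| All channels | $\pi$ | $32\pi/27$ | $4.25$ | $6.04$ | $\sim k/\ln k$ |
| Very noisy limit | $\pi/2$ | $16\pi/27$ | $2.12$ | $3.02$ | $\sim k/(2\ln k)$ |

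The factor $12/\pi^2$ in [3] was obtained in the very noisy limit, which we treat next. Given $W$ and $p\in(0,1)$, let $C(p)$ and $C_{\rm ea}(p)$ be the capacities of the channel $pW+(1-p)/|\mathcal Y|$ with the same state distribution.

**Theorem 3 (Very Noisy Channels).** *Every channel with $k\ge2$ inputs satisfies*

$$
C_{\rm ea}(p)\le\Bigl(1+\frac{p|\mathcal Y|}{1-p}\Bigr)\frac{\gamma_k}{2}\,C(p). \tag{7}
$$

*Conversely, for every $\epsilon>0$ there is a channel with $k$ inputs for which $\liminf_{p\to0}C_{\rm ea}(p)/C(p)\ge\gamma_k/2-\epsilon$.*

The proof is given in Section VI-C. Both upper bounds rest on the following simulation result, which is proved in Section IV. Let $\mathcal H$ be the space of linear operators on $A$, viewed as a real Euclidean space with inner product $\operatorname{Re}\operatorname{tr}Z^\dagger Z'$.

**Theorem 4 (Gaussian Strategy).** *Let $\omega$ be a density operator on $A$, and let $U$ be a standard Gaussian vector in $\mathcal H$. For every POVM $\{\Lambda_x\}_{x=1}^k$ on $A$, there is a conditional distribution of $X\in[1:k]$ given $U$ such that*

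$$
\mathbb E\bigl[(U+c_k\sqrt\omega)\,\mathbb 1\{X=x\}\bigr]=c_k\Lambda_x\sqrt\omega,\qquad x\in[1:k]. \tag{8}
$$

The same $U$ serves all measurements on $A$. It can therefore be drawn independently of the channel state and used as the auxiliary random variable in (4).

**Remark 1.** Theorem 1 has no analogue for non-signaling assistance. Let $Y=X\in\{0,1\}$ in a state of probability $\epsilon$, and let $Y$ be a fair coin in the other state. Then $C\sim\epsilon^2/2$, whereas the non-signaling capacity [6] is $\epsilon\ln2$.

## IV. Gaussian Shannon Strategies

In this section, we construct a randomized partition of Gaussian space with prescribed first moments, and use it to prove Theorem 4.

### A. A Gaussian Partition

Let $\kappa(z)=-\ln(1-\Phi(z))$ and $\eta=\kappa'$. For a standard Gaussian $g$, we have $\eta(z)=\mathbb E[g\,|\,g>z]$. Set $\zeta=\eta\circ\kappa^{-1}$ on $(0,\infty)$ and $\zeta(0)=0$. With $\tau$ exponential of mean one, define

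$$
h(\mu)=\mathbb E\,\zeta(\mu\tau),\qquad\mu\in[0,1]. \tag{9}
$$

**Lemma 2.** *The function $h$ is continuous and strictly increasing, $h(0)=0$, and $h^2$ is convex.*

The proof is given in Appendix B. In the next lemma, $e_x$ denotes a standard basis vector.

**Lemma 3.** *Let $\mathcal J\subseteq[1:k]$, and let $\theta\in\mathbb R^{\mathcal J}$ have positive entries and Euclidean norm $c_k$. Let $g$ be a standard Gaussian vector in $\mathbb R^{\mathcal J}$. There is a conditional distribution of $X\in\mathcal J$ given $g$ such that*

$$
\mathbb E\bigl[(g+\theta)\,\mathbb 1\{X=x\}\bigr]=\theta_xe_x,\qquad x\in\mathcal J. \tag{10}
$$

*Proof.* The proof has three steps.

*1) The race.* Let $\mu$ be a probability vector on $\mathcal J$ with positive entries. The variables $\kappa(-g_j)/\mu_j$ are independent and exponential, with rates $\mu_j$. Let $\tau$ be their minimum, and let $X_0$ be the index that attains it. Then $\Pr(X_0=x)=\mu_x$, and $\tau$ is exponential of mean one and independent of $X_0$.

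Given $X_0=x$ and $\tau$, each $-g_j$ with $j\ne x$ is a standard Gaussian conditioned to exceed $\kappa^{-1}(\mu_j\tau)$. Hence

$$
\mathbb E[g_j\,|\,X_0=x]=-h(\mu_j),\qquad j\ne x. \tag{11}
$$

In the special case of uniform $\mu$ on $[1:k]$, the index $X_0$ maximizes $g_x$. Then (11) gives $0=\mathbb E\sum_jg_j=m_k-(k-1)h(1/k)$, that is,

$$
k\,h(1/k)^2=c_k^2. \tag{12}
$$

*2) The choice of rates.* Lemma 2 and (12) give $h(1)^2\ge kh(1/k)^2=c_k^2$. Thus $\mu'_j=h^{-1}(\theta_j)\in(0,1]$ is well defined for $j\in\mathcal J$. Set $\mu_j'=0$ for $j\notin\mathcal J$. By the convexity of $h^2$,

$$
k\,h\Bigl(\frac1k\sum_{j=1}^k\mu'_j\Bigr)^2\le\sum_{j\in\mathcal J}\theta_j^2=k\,h(1/k)^2.
$$

Therefore $\sum_j\mu'_j\le1$. We choose any probability vector $\mu$ on $\mathcal J$ with $\mu_j\ge\mu'_j$, so that $h(\mu_j)\ge\theta_j$ for all $j\in\mathcal J$.

*3) The correction.* Define the matrix

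$$
\Gamma_{xj}=\mathbb E[(g_j+\theta_j)\mathbb 1\{X_0=x\}],\qquad x,j\in\mathcal J.
$$

By (11), its off-diagonal entries are $\mu_x(\theta_j-h(\mu_j))\le0$. Its $j$th column sums to $\theta_j>0$.

Write $\Gamma=\Delta-\Xi$, where $\Delta$ is the diagonal part. The diagonal entries of $\Delta$ are positive, and $\Xi\Delta^{-1}$ is entrywise nonnegative with column sums below one. It follows that

$$
\Gamma^{-1}=\Delta^{-1}\sum_{i\ge0}(\Xi\Delta^{-1})^i
$$

exists and is entrywise nonnegative.

The matrix $K=\operatorname{diag}(\theta)\Gamma^{-1}$ is therefore nonnegative. Its columns sum to one, because $\mathbf 1^\top\Gamma=\theta^\top$ implies $\mathbf 1^\top K=\mathbf 1^\top$. Draw $X$ from $X_0$, using independent randomness, with $\Pr(X=x|X_0=x')=K_{xx'}$. Then

$$
\mathbb E[(g_j+\theta_j)\mathbb 1\{X=x\}]=(K\Gamma)_{xj}=\theta_x\mathbb 1\{j=x\},
$$

which is (10). ∎

### B. Proof of Theorem 4

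Let $\lambda_x=\operatorname{tr}\omega\Lambda_x$ and $\mathcal J=\{x:\lambda_x>0\}$. For $x\notin\mathcal J$ we have $\Lambda_x\sqrt\omega=0$, so (8) holds if $X$ never equals $x$. Set $\theta_x=c_k\sqrt{\lambda_x}$, and define a linear map $L:\mathbb R^{\mathcal J}\to\mathcal H$ by

$$
Le_x=\Lambda_x\sqrt\omega/\sqrt{\lambda_x}.
$$

Then $\theta$ has norm $c_k$, and

$$
L(\theta_xe_x)=c_k\Lambda_x\sqrt\omega,\qquad L\theta=c_k\sqrt\omega. \tag{13}
$$

We claim that $L$ is a contraction. For real numbers $b_x$ and $Z=\sum_xb_x\Lambda_x$,

$$
\sum_xb_x^2\Lambda_x-Z^2=\sum_x(b_xI-Z)\Lambda_x(b_xI-Z)\succeq0.
$$

Take $b_x=v_x/\sqrt{\lambda_x}$ on $\mathcal J$ and $b_x=0$ elsewhere. This gives $\|Lv\|^2=\operatorname{tr}\omega Z^2\le\|v\|^2$, as claimed.

Let $g'$ be a standard Gaussian vector in $\mathbb R^{\mathcal J}$, independent of $U$, and set

$$
g=L^\top U+(I-L^\top L)^{1/2}g'.
$$

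Then $g$ is standard Gaussian and $\mathbb E[U|g]=Lg$. Generate $X$ from $g$ as in Lemma 3. We obtain

$$
\mathbb E[(U+c_k\sqrt\omega)\mathbb 1\{X=x\}]
\overset{(a)}=L\,\mathbb E[(g+\theta)\mathbb 1\{X=x\}]
\overset{(b)}=c_k\Lambda_x\sqrt\omega,
$$

where (a) uses the Markov chain $U-g-X$ and (13), and (b) uses (10) and (13). ∎

## V. Example: The Subspace-Exclusion Channel

In this section, we study the family that approaches the bounds. We first define it on continuous alphabets and then quantize it. The number $k$ is fixed throughout. The notation $O(\cdot)$ and $o(\cdot)$ refers to $d\to\infty$, with constants that depend only on $k$.

### A. The Continuous Channel

Let $d=kn$ with $n\ge2$. The state $\mathbf P=(P_1,\dots,P_k)$ is a uniformly random decomposition of $\mathbb R^d$ into $k$ orthogonal subspaces of dimension $n$, represented by their projections. On input $x$, the output $V_x$ is a uniformly random unit vector in $\ker P_x$. Thus, the encoder selects one of the $k$ subspaces, and the decoder receives a vector orthogonal to it.

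Let $\nu$ be the uniform probability measure on the unit sphere, and let $\|\cdot\|_q$ denote the norm of $L^q(\nu)$. Each $V_x$ has law $\nu$. For a measurable strategy $f$ from states to inputs, the law of $V_{f(\mathbf P)}$ is therefore at most $k\nu$. We write its density as $1+t_f$, where $-1\le t_f\le k-1$.

**Lemma 4.** *Uniformly over all strategies $f$,*

$$
\|t_f\|_2^2\le\frac{c_k^2+o(1)}{d},\qquad\int\varphi(t_f)\,d\nu\le\frac{c_k^2+o(1)}{2d}. \tag{14}
$$

The proof is given in Appendix C.

An entangled encoder can measure $\{P_x\}$ on its half of a maximally entangled state. The joint law of $(P_x,V_x)$ is rotation invariant, $P_xV_x=0$, and $\operatorname{tr}P_x=n$. Hence

$$
\mathbb E[P_x\,|\,V_x=v]=\frac{n}{d-1}(I-vv^\top).
$$

Summing over $x$ gives, for every Borel subset $\mathcal B$ of the sphere,

$$
\sum_x\mathbb E[P_x\mathbb 1\{V_x\in\mathcal B\}]=\int_{\mathcal B}(I+T^v)\,d\nu(v),\qquad T^v=\frac{I-d\,vv^\top}{d-1}. \tag{15}
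$$

The operator $T^v$ has the simple eigenvalue $-1$, and its other eigenvalues equal $1/(d-1)$. Therefore

$$
\operatorname{tr}T^v=0,\qquad\frac1d\operatorname{tr}\varphi(T^v)=\ln\frac d{d-1}>\frac1d,\qquad\frac1d\operatorname{tr}(T^v)^2=\frac1{d-1}>\frac1d. \tag{16}
$$

**Remark 2.** The two factors in $\gamma_k=2\cdot c_k^{-2}$ have different origins. The factor $c_k^{-2}$ is the classical loss in second moment. The factor $2$ arises because $\varphi(-1)=1$ is twice the value of the quadratic approximation $t^2/2$. The quantum strategy rules out one direction with certainty, while a classical strategy can only bias the output slightly.

### B. The Finite Channel

Fix $\delta>0$. Partition the sphere into finitely many cells $\{\mathcal B_y\}_{y\in\mathcal Y}$ of equal measure and diameter at most $\delta$, which is possible by [17]. Partition the state space into finitely many Borel cells in each of which every $P_x$ varies by at most $\delta$ in operator norm, and discard cells of probability zero.

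Let $S$ be the index of the cell that contains $\mathbf P$, and define

$$
W(y|x,s)=\Pr(V_x\in\mathcal B_y\,|\,S=s).
$$

**Lemma 5.** *For each $d$, one can choose $\delta$ so that the resulting finite channels satisfy*

$$
C_{\rm ea}\ge\frac1d,\qquad C\le\frac{c_k^2+o(1)}{2d}, \tag{17}
$$

$$
\liminf_{p\to0}\frac{C_{\rm ea}(p)}{p^2}\ge\frac1{2d},\qquad\limsup_{p\to0}\frac{C(p)}{p^2}\le\frac{c_k^2+o(1)}{2d}. \tag{18}
$$

*Proof.* A Shannon strategy for the finite channel is also a strategy for the continuous one, and its output is a quantization of the continuous output. Apply (3) with uniform $Q$ and the data processing inequality. This gives

$$
C\le\sup_f\int\varphi(t_f)\,d\nu,\qquad C(p)\le\sup_f\int\varphi(pt_f)\,d\nu\le\frac{p^2}{2}(1+pk)\sup_f\|t_f\|_2^2,
$$

where the last step uses (2). The two upper bounds now follow from Lemma 4, for every $\delta$.

For the lower bounds, use a maximally entangled state on $\mathbb C^d\otimes\mathbb C^d$ and the POVMs $\Lambda_{x|s}=\mathbb E[P_x|S=s]$. By (5),

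$$
E_y=\sum_x\mathbb E[\Lambda_{x|S}\mathbb 1\{V_x\in\mathcal B_y\}].
$$

Write $E_y=(I+T_y)/|\mathcal Y|$, and pick $v_y\in\mathcal B_y$. We have $\|\Lambda_{x|S}-P_x\|\le\delta$, and $\|T^v-T^{v_y}\|\le4\delta$ for $v\in\mathcal B_y$. Thus (15) gives

$$
\|T_y-T^{v_y}\|\le(k+4)\delta. \tag{19}
$$

Adding noise with parameter $p$ replaces $T_y$ by $pT_y$, and $p=1$ is the channel $W$ itself. Since $\sigma_y=E_y^\top/d$ for a maximally entangled state,

$$
I(B;Y)=\frac1{|\mathcal Y|}\sum_y\Bigl[\frac1d\operatorname{tr}\varphi(pT_y)-\varphi\Bigl(\frac pd\operatorname{tr}T_y\Bigr)\Bigr]. \tag{20}
$$

By (16), (19) and continuity, the value of (20) at $p=1$ exceeds $1/d$ for all small $\delta$. Moreover, as $p\to0$, the ratio of (20) to $p^2$ tends to

$$
\frac1{2|\mathcal Y|}\sum_y\Bigl[\frac1d\operatorname{tr}T_y^2-\Bigl(\frac1d\operatorname{tr}T_y\Bigr)^2\Bigr],
$$

which exceeds $1/(2d)$ for all small $\delta$. Lemma 1 completes the proof. ∎

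## VI. Proof of the Capacity Bounds

### A. Theorem 1: Proof of the Upper Bound

Fix a quantum strategy, and let $\omega=\omega_A$. We compare both $I(B;Y)$ and $C$ with one quadratic expression.

Let $U$ be a standard Gaussian vector in $\mathcal H$, independent of $S$. When $S=s$, generate the input by applying Theorem 4 to $\{\Lambda_{x|s}\}_x$. Let $\tilde Y$ be the output of this classical strategy, and let $Q$ be its distribution. Multiplying (8) by $P_S(s)W(y|x,s)$ and summing over $(s,x)$ gives

$$
\mathbb E[(U+c_k\sqrt\omega)\mathbb 1\{\tilde Y=y\}]=c_kE_y\sqrt\omega. \tag{21}
$$

If $Q(y)=0$, then $E_y\sqrt\omega=0$ and hence $\sigma_y=0$. Such outputs are omitted below. For the others, define

$$
T_y=\frac{E_y}{Q(y)}-I,\qquad\chi^2=\sum_yQ(y)\operatorname{tr}\omega T_y^2.
$$

*1) The classical side.* We have

$$
\begin{aligned}
C&\overset{(a)}\ge I(U;\tilde Y)=\sum_yQ(y)D(P_{U|\tilde Y=y}\|P_U)\\
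&\overset{(b)}\ge\frac12\sum_yQ(y)\bigl\|\mathbb E[U|\tilde Y=y]\bigr\|^2\\
&\overset{(c)}=\frac{c_k^2}{2}\chi^2=\frac{\chi^2}{\gamma_k},
\end{aligned} \tag{22}
$$

where

- (a) is (4);
- (b) follows from the variational bound $D(P\|P_U)\ge\mathbb E_P\langle a,U\rangle-\ln\mathbb E_{P_U}e^{\langle a,U\rangle}$ with $a=\mathbb E_PU$;
- (c) holds because (21) states that $\mathbb E[U|\tilde Y=y]=c_kT_y\sqrt\omega$.

*2) The quantum side.* Let $E_y=\sum_j\alpha_{yj}\Pi_{yj}$ be the spectral decomposition, including the kernel, and let $\rho_{yj}=\operatorname{tr}_A[(\Pi_{yj}\otimes I)\omega_{AB}]$. Then $\sigma_y=\sum_j\alpha_{yj}\rho_{yj}$ and $\omega_B=\sum_j\rho_{yj}$. Consequently,

$$
\begin{aligned}
I(B;Y)&\overset{(a)}\le\sum_yD(\sigma_y\|Q(y)\omega_B)\\
&\overset{(b)}\le\sum_{y,j}\alpha_{yj}\operatorname{tr}(\omega\Pi_{yj})\ln\frac{\alpha_{yj}}{Q(y)}\\
&\overset{(c)}\le\ln\sum_y\frac{\operatorname{tr}\omega E_y^2}{Q(y)}=\ln(1+\chi^2),
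\end{aligned} \tag{23}
$$

where

- (a) holds because the difference of the two sides is $D(P_Y\|Q)\ge0$;
- (b) follows from the joint convexity and homogeneity of relative entropy, and is a form of the Belavkin–Staszewski bound [18];
- (c) is Jensen's inequality, since the weights $\alpha_{yj}\operatorname{tr}(\omega\Pi_{yj})$ sum to one.

Together, (22) and (23) give $I(B;Y)\le\ln(1+\gamma_kC)$ for every quantum strategy. The theorem follows from Lemma 1. ∎

### B. Theorem 2: Proof of Tightness

The supremum is at most $\gamma_k$ by Theorem 1. The channels of Lemma 5 have $C_{\rm ea}>0$, and hence $C>0$ by Theorem 1. By (17), they satisfy

$$
\frac{C_{\rm ea}}{C}\ge\frac{2}{c_k^2+o(1)}\longrightarrow\gamma_k\qquad\text{as }d\to\infty.
$$

∎

### C. Proof of Theorem 3

Apply the construction of Section VI-A to the noisy channel. Then $Q(y)\ge(1-p)/|\mathcal Y|$. Also, $E_y-Q(y)I$ is $p$ times the difference of two operators that lie between $0$ and $I$. Hence

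$$
\|T_y\|\le\frac{p|\mathcal Y|}{1-p}.
$$

Since $\sum_yQ(y)\operatorname{tr}\omega T_y=0$, the second line of (23) equals $\sum_yQ(y)\operatorname{tr}\omega\varphi(T_y)$. By (2),

$$
I(B;Y)\le\Bigl(1+\frac{p|\mathcal Y|}{1-p}\Bigr)\frac{\chi^2}{2}.
$$

Now (22) and Lemma 1 give (7).

For the converse statement, (18) gives $\liminf_{p\to0}C_{\rm ea}(p)/C(p)\ge1/(c_k^2+o(1))$. This tends to $\gamma_k/2$ as $d\to\infty$. ∎

## VII. Conclusions

The largest factor by which entanglement can multiply the capacity of a channel with causal state information was determined for every input alphabet size, both in general and in the very noisy limit. The upper bound follows from a Shannon strategy whose Gaussian auxiliary variable reproduces the first moments of any quantum strategy up to the factor $c_k$. The subspace-exclusion channel shows that no better constant is possible.

The extremal channels have growing state and output alphabets, and the largest gain when these alphabets are also fixed is not determined here. The non-causal setting also remains open, since its auxiliary system may be correlated with the state.

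## Appendix A: Proof of Lemma 1

*Achievability.* Fix POVMs $\{\Lambda_{x|s}\}$, and consider the quantum channel $\rho\mapsto\sum_y\operatorname{tr}(E_y\rho)|y\rangle\langle y|$. The entanglement-assisted capacity of a quantum channel is the maximum, over pure input states $\omega_{AB}$, of the mutual information between $B$ and the output [19]. Mixed states give no more, since the purifying system can be added to $B$.

Take a code for this quantum channel. At time $i$, measure the $i$th input system with $\{\Lambda_{x|S_i}\}_x$ and transmit the outcome. This encoding is causal. Since the states are i.i.d., it implements independent uses of the quantum channel. Thus $C_{\rm ea}\ge\sup I(B;Y)$.

*Converse.* Consider a sequence of feedback codes with vanishing error probability, and let $B$ be the decoder's share before its measurement. For some $\epsilon_N\to0$,

$$
\begin{aligned}
N(R-\epsilon_N)&\overset{(a)}\le I(M;Y^N,B)\\
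&\overset{(b)}\le I(M,B;Y^N)\\
&\overset{(c)}\le\sum_{i=1}^NI(M,B,Y^{i-1};Y_i),
\end{aligned}
$$

where (a) follows from Fano's inequality and data processing, (b) follows from $I(M;B)=0$, and (c) follows from the chain rule.

Let $B_i=(M,B,Y^{i-1})$. Let $A_i$ be the encoder's quantum system just before time $i$, together with a copy of $(M,S^{i-1},X^{i-1},Y^{i-1})$. The state of $A_iB_i$ is independent of $S_i$, and $X_i$ is the outcome of a POVM on $A_i$ selected by $S_i$. Later operations of the encoder do not change the joint state of $B_i$ and $Y_i$. Each summand is therefore the value $I(B;Y)$ of a quantum strategy, and $C_{\text{ea-fb}}\le\sup I(B;Y)$. ∎

## Appendix B: Proof of Lemma 2

We use Sampford's inequalities [20] for the Gaussian hazard rate: $0<\eta'<1$ and $\eta''>0$ on $\mathbb R$. Also, $\eta(-\infty)=0$ and $\eta(\infty)=\infty$. Thus $\zeta$ is an increasing continuous bijection of $[0,\infty)$. Since $\kappa'=\eta$,

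$$
(\zeta^2)'(u)=2\eta'(\kappa^{-1}(u)).
$$

It follows that $\zeta^2$ is convex and $\zeta(u)^2\le2u$. By (9) and dominated convergence, $h$ is finite, continuous and strictly increasing, with $h(0)=0$.

Let $G$ be the inverse of $\zeta^2$. It is a concave increasing bijection of $[0,\infty)$. For $\mu>0$,

$$
h(\mu)=\int_0^\infty\Pr(\zeta(\mu\tau)>r)\,dr=\int_0^\infty e^{-G(r^2)/\mu}\,dr.
$$

Square this identity and pass to polar coordinates, with $u$ the squared radius. Setting $G_\alpha(u)=G(u\cos^2\alpha)+G(u\sin^2\alpha)$, we obtain

$$
h(\mu)^2=\frac12\int_0^{\pi/2}\!\!\int_0^\infty e^{-G_\alpha(u)/\mu}\,du\,d\alpha=\frac12\int_0^{\pi/2}\mathbb E\,G_\alpha^{-1}(\mu\tau)\,d\alpha.
$$

Each $G_\alpha$ is a concave increasing bijection of $[0,\infty)$, so its inverse is convex. Hence $h^2$ is a positive mixture of convex functions of $\mu$. ∎

## Appendix C: Proof of Lemma 4

Write $t=t_f$. This function is even and has mean zero. Its expansion in spherical harmonics therefore has the form $t=\ell+r$, where $\ell$ has degree two and $r$ contains only degrees $j\ge4$.

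For $F\in L^2(\nu)$, let $\mathcal RF(P)$ be the average of $F$ over the unit sphere of $\ker P$, where $P$ is a uniformly random projection of rank $n$. If $F$ has mean zero, then

$$
\int tF\,d\nu=\mathbb E\,\mathcal RF(P_{f(\mathbf P)})\le\mathbb E\max_x\mathcal RF(P_x). \tag{24}
$$

We bound $r$ and $\ell$ separately and then combine the bounds.

### 1) Degrees at least four

The operator $\mathcal R^*\mathcal R$ commutes with orthogonal transformations, so it acts on the harmonics of degree $j$ as a scalar $\beta_j$. Let $\mathsf G_j$ be the Gegenbauer polynomial of degree $j$ for the sphere in $\mathbb R^d$, normalized by $\mathsf G_j(1)=1$. Applying $\mathcal R^*\mathcal R$ to a zonal harmonic and evaluating at its pole gives

$$
\beta_j=\mathbb E\,\mathsf G_j(\langle V,V'\rangle),
$$

where $V$ and $V'$ are independent uniform unit vectors in $\mathbb R^{d-n}$.

Laplace's integral representation [21, Ch. 2] states that

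$$
\mathsf G_j(a)=\mathbb E\bigl(a+\mathrm i\sqrt{1-a^2}\,\xi\bigr)^j,
$$

where $\xi$ is a coordinate of a uniform unit vector in $\mathbb R^{d-1}$. The quantity in parentheses has modulus at most one. For $j\ge4$, it follows that

$$
|\mathsf G_j(a)|\le\mathbb E(a^2+\xi^2)^2\le2a^4+2\,\mathbb E\xi^4.
$$

A coordinate of a uniform unit vector in $\mathbb R^m$ has fourth moment at most $3/m^2$. Both $d-n$ and $d-1$ are at least $d/2$, so $\beta_j\le48/d^2$ for all $j\ge4$. Taking $F=r$ in (24) yields

$$
\|r\|_2^2\le\Bigl(\sum_x\mathbb E[\mathcal Rr(P_x)^2]\Bigr)^{1/2}\le\frac{\sqrt{48k}}{d}\|r\|_2,
$$

and hence

$$
\|r\|_2^2\le48k/d^2. \tag{25}
$$

### 2) Degree two

A harmonic of degree two has the form $F(v)=v^\top Hv$, with $H$ symmetric and traceless. It satisfies

$$
\|F\|_4^4\le15\|F\|_2^4. \tag{26}
$$

To see this, let $b_i$ be the eigenvalues of $H$, and let $g$ be a standard Gaussian vector in $\mathbb R^d$. The variable $g^\top Hg$ has the law of $\sum_ib_i(g_i^2-1)$. Its second moment is $2\sum b_i^2$, and its fourth moment is $12(\sum b_i^2)^2+48\sum b_i^4\le15(2\sum b_i^2)^2$. Inequality (26) follows because $\|g\|$ is independent of $g/\|g\|$ and $\mathbb E\|g\|^8\ge(\mathbb E\|g\|^4)^2$.

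Assume that $\|F\|_2=1$. Generate $\mathbf P$ by splitting a uniformly random orthonormal basis $o_1,\dots,o_d$ into $k$ consecutive blocks of length $n$, and set $a_i=-F(o_i)$. The $a_i$ are exchangeable, and

$$
\sum_ia_i=0,\qquad\mathbb Ea_i^2=1,\qquad\mathbb Ea_i^4\le15,\qquad\mathbb Ea_ia_j=-\frac1{d-1}\quad(i\ne j).
$$

Let $\Sigma_j=a_1+\dots+a_j$ and $Z_x=\Sigma_{xn}-\Sigma_{(x-1)n}$. Since $H$ is traceless,

$$
\mathcal RF(P_x)=\frac{\operatorname{tr}H(I-P_x)}{d-n}=\frac{Z_x}{(k-1)n}. \tag{27}
$$

We claim that, uniformly in $F$,

$$
\mathbb E\max_xZ_x\le m_k\sqrt n+O(d^{1/3}). \tag{28}
$$

First, we replace the blocks by independent labels. Let $J_1,\dots,J_d$ be i.i.d. uniform on $[1:k]$ and independent of the basis. Let $N_x$ be the number of labels that are at most $x$, and let $Z'_x=\Sigma_{N_x}-\Sigma_{N_{x-1}}$.

The covariances of the $a_i$ are negative, so $\mathbb E(\Sigma_j-\Sigma_l)^2\le|j-l|$. Since $N_x$ is binomial with mean $xn$,

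$$
\mathbb E|\Sigma_{N_x}-\Sigma_{xn}|\le(\mathbb E|N_x-xn|)^{1/2}\le d^{1/4}.
$$

Thus $\mathbb E\max_x|Z_x-Z_x'|\le2kd^{1/4}$. By exchangeability and $\sum_ia_i=0$, the vector $Z'$ has the same law as

$$
\sum_ia_i\bigl(e_{J_i}-\tfrac1k\mathbf 1\bigr). \tag{29}
$$

Next, we condition on $a=(a_i)$ and apply Lindeberg's replacement method to a smoothed maximum, as in [22]. For $\beta>0$, let $\Psi(z)=\beta^{-1}\ln\sum_xe^{\beta z_x}$. It satisfies

$$
0\le\Psi(z)-\max_xz_x\le\frac{\ln k}{\beta}.
$$

Its third derivative in a direction $w$ is $\beta^2$ times a third central moment of the entries of $w$, so it is at most $8\beta^2\|w\|_\infty^3$ in absolute value.

Let $g$ be a standard Gaussian vector in $\mathbb R^k$, and let $\bar g$ be the average of its coordinates. The vectors $e_{J_i}-\mathbf 1/k$ have the same mean and covariance as $(g-\bar g\mathbf 1)/\sqrt k$. Replace them in (29), one at a time, by independent copies of this Gaussian vector. By Taylor's theorem, the expectation of $\Psi$ changes in total by $O(\beta^2\sum_i|a_i|^3)$.

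The resulting sum has the law of $\|a\|(g-\bar g\mathbf 1)/\sqrt k$, whose expected largest coordinate is $\|a\|m_k/\sqrt k$. Finally, $\mathbb E\|a\|\le\sqrt d$ and $\mathbb E\sum_i|a_i|^3=O(d)$. Averaging over $a$ and choosing $\beta=d^{-1/3}$ proves (28).

If $\ell\ne0$, take $F=\ell/\|\ell\|_2$ in (24). By (27) and (28),

$$
\|\ell\|_2\le\frac{m_k\sqrt n+O(d^{1/3})}{(k-1)n}=\frac{c_k+O(d^{-1/6})}{\sqrt d}. \tag{30}
$$

### 3) Combining the bounds

Since $\|t\|_2^2=\|\ell\|_2^2+\|r\|_2^2$, the first bound in (14) follows from (25) and (30). For the second bound,

$$
\begin{aligned}
\int t^2\min\{1,|t|\}\,d\nu&\overset{(a)}\le2\|r\|_2^2+2\int\ell^2|t|\,d\nu\\
&\overset{(b)}\le2\|r\|_2^2+2\sqrt{15}\,\|\ell\|_2^2\|t\|_2=O(d^{-3/2}),
\end{aligned}
$$

where (a) uses $t^2\le2\ell^2+2r^2$, and (b) uses the Cauchy–Schwarz inequality and (26). Substituting in (2) gives

$$
\int\varphi(t)\,d\nu\le\tfrac12\|t\|_2^2+O(d^{-3/2}).
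$$

None of the constants depends on $f$, which completes the proof. ∎
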